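\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\ball}{\overline{B}}
\newcommand{\ind}{\mathbf{1}}
\DeclareMathOperator{\acc}{acc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Ergodicity of adaptive scaling Metropolis]{A short proof of the
ergodicity of adaptive scaling Metropolis algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

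\begin{abstract}
Vihola's strong laws of large numbers for the adaptive scaling Metropolis
algorithm, with and without covariance adaptation, are given a short and
self-contained proof. The normalising constant of the proposal is removed from
the generator, which turns an infinite scale into an ordinary point of a compact
parameter space. The limits of the empirical measures are then identified by
reversibility. Compactly supported and super-exponential targets are covered by
one argument, which needs no minorisation, rate of convergence or Poisson
equation. Three of the original hypotheses are relaxed along the way.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

Let $\pi$ be a probability density on $\R^d$. Markov chain Monte Carlo (MCMC)
estimates an integral $\pi(f):=\int f(x)\pi(x)\,\ud x$ by the average
$I_n:=n^{-1}\sum_{k=1}^n f(X_k)$ along a simulated path. The random walk
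Metropolis algorithm produces the path by repeating two steps:
\begin{enumerate}[(S1)]
\item draw $W_n$ from a symmetric density $q$ and propose
  $Y_n=X_{n-1}+\theta\Sigma^{1/2}W_n$;
\item move to $Y_n$ with probability
  $\alpha_n=\min\{1,\pi(Y_n)/\pi(X_{n-1})\}$, and stay at $X_{n-1}$ otherwise.
\end{enumerate}
The adaptive scaling Metropolis (ASM) algorithm
\cite{andrieu-robert,atchade-rosenthal,andrieu-thoms} tunes $\theta$ during the
run, raising it when $\alpha_n$ exceeds a prescribed level $\alpha^*$ and
lowering it in the opposite case. If $\Sigma$ is learnt too, as in the Adaptive
Metropolis (AM) algorithm \cite{haario}, one speaks of adaptive scaling within
AM (ASWAM). The path is then no longer Markovian, and the kernels degenerate as
$\theta$ approaches zero or infinity, so the convergence $I_n\to\pi(f)$ needs a
proof.

Vihola \cite{vihola} gave one that imposes no constraint on $\theta$. He showed
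that the scale stays away from zero and grows more slowly than any power of $n$,
and then applied the theory of Saksman and Vihola \cite{saksman-vihola} to
truncated copies of the process. That theory takes drift and minorisation
conditions with explicit constants, converts them to rates of convergence by a
theorem of Meyn and Tweedie \cite{meyn-tweedie}, and combines the rates with
Lipschitz bounds on the kernels to control the solutions of Poisson equations,
following Andrieu and Moulines \cite{andrieu-moulines}.

Later work has generalised or clarified parts of this picture. Fort, Moulines
and Priouret \cite{fmp} allow the ergodicity constants to deteriorate along the
path, again by way of the Poisson equation. Andrieu, Tadi\'c and Vihola
\cite{atv} obtain recurrence of the state and the scale from a joint Lyapunov
function. The accessible account of Laitinen and Vihola \cite{laitinen-vihola}
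concentrates on uniformly ergodic kernels. Chotard \cite{chotard} uses
continuity and compactness to prove convergence of the marginal laws, assuming
that the state and the parameter are bounded in probability.

The proof below rests on a change of normalisation. When the generator of the
Metropolis kernel is multiplied by $\theta^d\det(\Sigma)^{1/2}$, it has a
non-degenerate limit as $\theta\to\infty$, namely the generator of a Metropolis
jump process with Lebesgue measure as the proposal. The rescaled generators form
a compact family and obey a single drift inequality. Since the multiplier grows
slowly, summation by parts shows that their time averages vanish. Any limit of
the empirical measures is therefore stationary, and reversibility forces it to
be $\pi$. The mixing properties of the kernels play no role.

Several ingredients are borrowed. The plan of Section \ref{sec:stability}, its
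last-exit argument and the use of nearly flat contours are from \cite{vihola}.
Bounding the growth of the state through the drift is from
\cite{saksman-vihola}, which also contains a drift inequality with constants
explicit in the scale. The drift function, and the comparison of a cone with a
thin shell, go back to Roberts and Tweedie \cite{roberts-tweedie} and Jarner and
Hansen \cite{jarner-hansen}. Identifying the limits of joint occupation measures
is the averaging method of Kurtz \cite{kurtz}; see also Borkar \cite{borkar}.
What is added here is the compactification that makes this method applicable,
together with short direct proofs of the estimates it requires. Apart from
textbook measure theory and martingale convergence, the only result quoted is
Chow's strong law for martingales.

\section{Main results}
\label{sec:main}

The algorithms are specified by a scaling function, a proposal density and a
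sequence of step sizes.

\begin{assumption}
\label{a:phi}
The map $\phi:\R\to(0,\infty)$ is increasing, onto and piecewise differentiable.
For some $c_\phi,h_\phi>0$ and $\kappa\ge1$, one has
$\phi'(s+t)\le c_\phi\max\{1,\phi(s)\}^\kappa$ whenever $s\in\R$ and
$0\le t\le h_\phi$.
\end{assumption}

\begin{assumption}
\label{a:q}
The probability density $q$ has the form $q(z)=\hat q(\|z\|)$, with $\hat q$
positive, bounded, non-increasing and differentiable on $[0,\infty)$.
\end{assumption}

\begin{assumption}
\label{a:eta}
The constants $\eta_n\ge0$ satisfy $\sum_{n\ge2}\eta_n^2<\infty$.
\end{assumption}

\begin{definition}[ASM and ASWAM]
\label{def:alg}
Let Assumptions \ref{a:phi}--\ref{a:eta} hold. Fix $X_1$ with $\pi(X_1)>0$, a
real number $S_1$ and a symmetric positive definite matrix $\Sigma_1$, and put
$\mu_1:=X_1$. Let $W_n\sim q$ and $U_n\sim\mathrm{Uniform}[0,1]$ all be
independent. Writing $\theta_n:=\phi(S_n)$ and
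$\alpha(x,y):=\min\{1,\pi(y)/\pi(x)\}$, define for $n\ge2$
\begin{align*}
Y_n&:=X_{n-1}+\theta_{n-1}\Sigma_{n-1}^{1/2}W_n,
 &\alpha_n&:=\alpha(X_{n-1},Y_n),\\
X_n&:=Y_n\ind_{\{U_n\le\alpha_n\}}+X_{n-1}\ind_{\{U_n>\alpha_n\}},
 &S_n&:=S_{n-1}+\eta_n(\alpha_n-\alpha^*).
\end{align*}
The ASM keeps $(\mu_n,\Sigma_n)$ constant. The ASWAM has a parameter
$\zeta\ge1$ and computes
\begin{align*}
\hat\mu_n&:=(1-\eta_n)\mu_{n-1}+\eta_nX_n,\\
\hat\Sigma_n&:=(1-\eta_n)\Sigma_{n-1}+\eta_n(X_n-\mu_{n-1})(X_n-\mu_{n-1})^T.
\end{align*}
It takes this pair as $(\mu_n,\Sigma_n)$ if $\|\hat\mu_n\|\le\zeta$ and the
eigenvalues of $\hat\Sigma_n$ lie in $[\zeta^{-1},\zeta]$, and retains
$(\mu_{n-1},\Sigma_{n-1})$ if not.
\end{definition}

Both theorems involve the following smoothness condition from \cite{vihola}.

\begin{definition}
\label{def:normals}
Consider a family of subsets of $\R^d$, each a finite disjoint union of closures
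of $C^1$ domains, and let $n_A$ denote the outer unit normal of a member $A$.
The family has \emph{uniformly continuous normals} if the maps
$n_A:\partial A\to\R^d$ admit a common modulus of continuity.
\end{definition}

\begin{theorem}
\label{thm:compact}
Let $\alpha^*\in(0,1/2)$. Suppose that $\{\pi>0\}$ is a compact set with
uniformly continuous normals, on which $\pi$ is continuous. Then the ASM and the
ASWAM satisfy
\begin{equation}
\label{eq:slln}
\lim_{n\to\infty}\frac1n\sum_{k=1}^nf(X_k)=\pi(f)\qquad\text{almost surely}
\end{equation}
for every bounded measurable $f$.
\end{theorem}

For unbounded supports we use the tail conditions of \cite{jarner-hansen}.

\begin{assumption}
\label{a:tails}
The density $\pi$ is positive and differentiable on $\R^d$, and
\begin{equation}
\label{eq:tails}
\lim_{\|x\|\to\infty}\frac{x}{\|x\|}\cdot\nabla\log\pi(x)=-\infty,\qquad
\limsup_{\|x\|\to\infty}\frac{x}{\|x\|}\cdot
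\frac{\nabla\pi(x)}{\|\nabla\pi(x)\|}<0.
\end{equation}
\end{assumption}

\begin{theorem}
\label{thm:tails}
Let $\alpha^*\in(0,1/2)$ and let Assumption \ref{a:tails} hold. Suppose that,
for some $t_0>0$, the sets $\{\pi\ge t\}$ with $0<t\le t_0$ have uniformly
continuous normals. Then the ASM and the ASWAM satisfy \eqref{eq:slln} for every
measurable $f$ such that $|f|\pi^p$ is bounded for some $p\in(0,1)$.
\end{theorem}

\begin{remark}
Theorems \ref{thm:compact} and \ref{thm:tails} contain the two main theorems of
\cite{vihola}, which assume more in three respects. There, the first limit in
\eqref{eq:tails} is required with $\|x\|^\rho$ in the denominator for some
$\rho>1$, the derivative $\hat q'$ must satisfy two further inequalities, and
$\sum\eta_n=\infty$.
\end{remark}

\begin{remark}
The restriction $\alpha^*<1/2$ and the condition on the normals are the same as
in \cite{vihola}. They enter only through Lemma \ref{lem:small}.
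\end{remark}

Section \ref{sec:framework} introduces the rescaled generators, Section
\ref{sec:stability} bounds the growth of the process, and Section
\ref{sec:ergodicity} proves both theorems at once. Two deterministic estimates
are verified in the appendices.

\section{Framework and notation}
\label{sec:framework}

From now on, the hypotheses of either theorem are in force. The set
$\X:=\{\pi>0\}$ is closed and almost surely contains every $X_n$. In both cases
$\pi$ is continuous on $\X$, and
\begin{equation}
\label{eq:exp}
\pi(x)\le Ce^{-\|x\|}.
\end{equation}
In particular, every positive power of $\pi$ is integrable. The letters $c$ and
$C$ denote positive constants whose values may change; in statements about a
sample path, they may depend on the path. Let $\F_n$ be generated by
$(W_k,U_k)_{k\le n}$.

There is a constant $\bar\zeta\ge1$ such that $\|\mu_n\|\le\bar\zeta$ and
$\Sigma_n\in\C$ for all $n$, where $\C$ is the compact set of symmetric matrices
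with eigenvalues in $[\bar\zeta^{-1},\bar\zeta]$. We parametrise by the
\emph{inverse} scale, setting
\[
\Gamma_n:=(1/\theta_n,\Sigma_n),\qquad \G_a:=[0,a]\times\C .
\]
For $\gamma=(\lambda,\Sigma)\in[0,\infty)\times\C$, let
$\psi_\gamma(z):=q(\lambda\Sigma^{-1/2}z)$ be the unnormalised proposal, and
define for $x\in\X$
\[
K_\gamma g(x):=\int_\X\alpha(x,y)\psi_\gamma(y-x)g(y)\,\ud y,\qquad
r_\gamma:=K_\gamma1,\qquad L_\gamma g:=K_\gamma g-r_\gamma g .
\]
These definitions make sense also for $\lambda=0$. Indeed,
$\alpha(x,y)\le(\pi(y)/\pi(x))^s$ for every $s\in(0,1]$, so that
\begin{equation}
\label{eq:K}
K_\gamma g(x)\le\hat q(0)\,\pi^{-s}(x)\int_\X g(y)\pi^s(y)\,\ud y
\qquad\text{for all $\gamma$ and all $g\ge0$.}
\end{equation}
This inequality will be used repeatedly. With $g=1$ it gives
$r_\gamma\le C_s\pi^{-s}$.

If $\lambda>0$, then $\psi_\gamma$ has total mass
$w_\gamma:=\lambda^{-d}\det(\Sigma)^{1/2}$, and the mean acceptance probability
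at $x$ is $\acc(x,\gamma):=r_\gamma(x)/w_\gamma$. Abbreviating
$w_n:=w_{\Gamma_n}$ and $\acc_n:=\acc(X_n,\Gamma_n)$, we have
$\E[\alpha_{n+1}\mid\F_n]=\acc_n$ and
\begin{equation}
\label{eq:step}
\E[g(X_{n+1})\mid\F_n]=g(X_n)+w_n^{-1}L_{\Gamma_n}g(X_n).
\end{equation}

\section{Stability}
\label{sec:stability}

The first lemma says that $S_n$ can overshoot a barrier only by a bounded
amount. It is a pathwise version of the martingale argument in
\cite[Section 4]{vihola}.

\begin{lemma}
\label{lem:barrier}
There is an almost surely finite $B$ with the following properties.
\begin{enumerate}[(i)]
\item If $S_1\le b_1\le b_2\le\cdots$, and $\acc_n\le\alpha^*$ whenever
  $S_n>b_n$, then $S_n\le b_n+B$ for all $n$.
\item If $b\le S_1$, and $\acc_n\ge\alpha^*$ whenever $S_n<b$, then
  $S_n\ge b-B$ for all $n$.
\end{enumerate}
The barriers may depend on the whole path.
\end{lemma}

\begin{proof}
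The martingale $M_n:=\sum_{k<n}\eta_{k+1}(\alpha_{k+1}-\acc_k)$ is bounded in
$L^2$, so $B:=\sup_n\eta_n+2\sup_n|M_n|$ is almost surely finite. For (i),
suppose $S_n>b_n$ and let $j<n$ be the last index with $S_j\le b_j$. Then
\[
S_n=S_{j+1}+M_n-M_{j+1}+\sum_{k=j+1}^{n-1}\eta_{k+1}(\acc_k-\alpha^*)
\le b_j+B\le b_n+B .
\]
Reversing the signs gives (ii).
\end{proof}

Two facts about the kernels are needed. The first is that a small enough step is
accepted nearly half of the time at least, because one of the points $x\pm z$ is
usually almost as probable as $x$.

\begin{lemma}
\label{lem:small}
There is an $a_0>0$ such that $\acc(x,(\lambda,\Sigma))\ge\alpha^*$ for all
$x\in\X$, $\lambda\ge a_0$ and $\Sigma\in\C$.
\end{lemma}

The second is a drift inequality whose constants do not deteriorate at large
scales.

\begin{proposition}
\label{prop:drift}
Let $p\in(0,1)$, $V:=\pi^{-p}$ and $a>0$. There are $b,c>0$ such that
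$L_\gamma V\le b-cV$ on $\X$ for all $\gamma\in(0,a]\times\C$.
\end{proposition}

The proofs are in Appendices \ref{app:small} and \ref{app:drift}. For each fixed
$n$, the scale $\theta_n$ lies in a deterministic compact subset of
$(0,\infty)$. Hence \eqref{eq:step} and Proposition \ref{prop:drift} show, by
induction, that $\E[\pi^{-p}(X_n)]<\infty$ for $p\in(0,1)$.

\begin{proposition}
\label{prop:growth}
Almost surely, for all $\epsilon>0$ and $p\in(0,1)$,
\[
\inf_n\theta_n>0,\qquad\theta_n=O(n^\epsilon),\qquad
\sum_{n=1}^\infty n^{-1-\epsilon}\pi^{-p}(X_n)<\infty .
\]
\end{proposition}

\begin{proof}
The first claim follows from Lemmas \ref{lem:barrier}(ii) and \ref{lem:small}.

Fix $a>0$, and let $V:=\pi^{-p}$ and
$E_k:=\{\Gamma_1,\dots,\Gamma_k\in\G_a\}$. On $E_k$ we have $1/w_k\le C$ with a
deterministic $C$. As $E_{k+1}\subset E_k$, equation \eqref{eq:step} and
Proposition \ref{prop:drift} give
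\[
\E[\ind_{E_{k+1}}V(X_{k+1})]\le\E[\ind_{E_k}V(X_k)]+Cb
-c\,\E[\ind_{E_k}V(X_k)/w_k].
\]
Summing over $k$ yields $\sum_{k\le n}\E[\ind_{E_k}V(X_k)/w_k]=O(n)$. By
grouping the terms into dyadic blocks, we see that
$\sum_kk^{-1-\epsilon}\ind_{E_k}V(X_k)/w_k$ has finite expectation. By the first
claim, $\P(\bigcap_kE_k)\to1$ as $a\to\infty$. Thus, almost surely,
\begin{equation}
\label{eq:weighted}
\sum_{n=1}^\infty n^{-1-\epsilon}\pi^{-p}(X_n)/w_n<\infty
\end{equation}
for all rational $\epsilon$ and $p$, and hence for all $\epsilon>0$ and
$p\in(0,1)$.

The choice $\epsilon=1$, $p=1/2$ gives $\pi^{-1}(X_n)\le Cn^4w_n^2$. Let
$s\in(0,1/4]$. Whenever $\theta_n\ge1$, we obtain from \eqref{eq:K} that
\[
\acc_n\le C\pi^{-s}(X_n)/w_n\le Cn^{4s}w_n^{2s-1}\le Cn^{4s}\theta_n^{-1/2}.
\]
So there is a finite $C'\ge\max\{1,\theta_1\}$ such that $\acc_n\le\alpha^*$
whenever $\theta_n>C'n^{8s}$. Let $b_n$ be the largest solution of
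$\phi(b_n)=C'n^{8s}$. Lemma \ref{lem:barrier}(i) gives
$\theta_n\le\phi(b_n+B)$. Assumption \ref{a:phi} implies
$\phi(t+h_\phi)\le(1+c_\phi h_\phi)\max\{1,\phi(t)\}^\kappa$, and applying this
$m:=\lceil B/h_\phi\rceil$ times shows that $\theta_n=O(n^{8s\kappa^m})$. Since
$m$ does not depend on $s$, the second claim follows. The third follows from the
second and \eqref{eq:weighted}.
\end{proof}

\section{Ergodicity}
\label{sec:ergodicity}

We shall use Chow's theorem \cite{chow}, \cite[Theorem 2.18]{hall-heyde}: if
$(\Delta_k)$ are martingale differences and $t\in[1,2]$, then
$n^{-1}\sum_{k\le n}\Delta_k\to0$ almost surely on the event
$\{\sum_kk^{-t}\E[|\Delta_k|^t\mid\F_{k-1}]<\infty\}$.

\begin{lemma}
\label{lem:average}
Let $\chi:[0,\infty)\times\C\to\mathbb{C}$ be bounded and Lipschitz, and let
$g:\X\to\mathbb{C}$ be measurable with $|g|\le C\pi^{-p}$ for some $p\in(0,1)$.
Then
\[
\lim_{n\to\infty}\frac1n\sum_{k=1}^n\chi(\Gamma_k)L_{\Gamma_k}g(X_k)=0
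\qquad\text{almost surely.}
\]
\end{lemma}

\begin{proof}
Write $k^{o(1)}$ for any sequence that is almost surely $O(k^\epsilon)$ for
every $\epsilon>0$. Proposition \ref{prop:growth} and \eqref{eq:exp} show that
$\theta_k$, $1/\theta_k$ and $\|X_k\|$ are such sequences. By Assumption
\ref{a:phi} and Definition \ref{def:alg},
\[
|\theta_{k+1}-\theta_k|\le c_\phi\eta_{k+1}\max\{1,\theta_k,\theta_{k+1}\}^\kappa,
\qquad
\|\Sigma_{k+1}-\Sigma_k\|\le C\eta_{k+1}(1+\|X_{k+1}\|^2).
\]
The weights $\beta_k:=\chi(\Gamma_k)w_k$ therefore satisfy
\begin{equation}
\label{eq:slow}
|\beta_k|\le k^{o(1)},\qquad|\beta_{k+1}-\beta_k|\le\eta_{k+1}k^{o(1)} .
\end{equation}
Put $g_k:=g(X_k)$ and $\Delta_{k+1}:=\beta_k(g_{k+1}-\E[g_{k+1}\mid\F_k])$. By
\eqref{eq:step}, the $k$th term in the statement equals
$\beta_k(g_{k+1}-g_k)-\Delta_{k+1}$. The sum is thus
\[
\beta_{n+1}g_{n+1}-\beta_1g_1-\sum_{k=1}^n(\beta_{k+1}-\beta_k)g_{k+1}
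-\sum_{k=1}^n\Delta_{k+1}.
\]
Choose $t\in(1,2]$ with $pt<1$. Proposition \ref{prop:growth} gives
$\sum_{k\le n+1}|g_k|^t\le n^{1+o(1)}$, and $(\eta_k)\in\ell^{t/(t-1)}$ because
$t/(t-1)\ge2$. By \eqref{eq:slow} and H\"older's inequality, the first three
terms are bounded by $n^{1/t+o(1)}=o(n)$. Finally, \eqref{eq:step} and
Proposition \ref{prop:drift}, with $a=\sup_k1/\theta_k$, give
\[
\E[|\Delta_{k+1}|^t\mid\F_k]\le C|\beta_k|^t\,\E[\pi^{-pt}(X_{k+1})\mid\F_k]
\le k^{o(1)}\pi^{-pt}(X_k).
\]
After multiplication by $k^{-t}$ this is summable, by Proposition
\ref{prop:growth}. Chow's theorem shows that the last term is $o(n)$ as well.
\end{proof}

\begin{proof}[\textbf{Proof of Theorems \ref{thm:compact} and \ref{thm:tails}}]
In both cases $|f|\le C\pi^{-p}$ on $\X$ for some $p\in(0,1)$. Fix $s\in(p,1)$
and let $V:=\pi^{-s}$. The measure $\pi^s(x)\ud x$ is finite and integrates $f$,
so there are bounded continuous functions $f_j$ such that $u_j:=|f-f_j|$
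satisfies $\int u_j\pi^s\,\ud x\to0$.

Fix a path on which Proposition \ref{prop:growth} holds, and on which Lemma
\ref{lem:average} holds for the countably many pairs
\[
(\chi,g)=(1,V),\qquad(1,u_j),\qquad(e^{i\xi\cdot\gamma},e^{i\xi'\cdot x}),
\]
where $\xi$ and $\xi'$ have rational coordinates. Almost every path qualifies.
Choose $a\ge a_0$ with $\Gamma_k\in\G_a$ for all $k$, and consider the
probability measures
\[
\nu_n:=\frac1n\sum_{k=1}^n\delta_{(\Gamma_k,X_k)}\qquad\text{on }\G_a\times\X .
\]

\emph{Tightness.} Averaging the inequality $cV\le b-L_\gamma V$ and using the
pair $(1,V)$ gives
\begin{equation}
\label{eq:tight}
\limsup_{n\to\infty}\nu_n(V)\le b/c .
\end{equation}
The sublevel sets of $V$ are compact, so $(\nu_n)$ is tight.

\emph{Continuous functions.} Let $\nu$ be a weak limit point of $(\nu_n)$, and
let $\bar\nu$ be its marginal on $\G_a$. Define two measures on $\G_a\times\X$
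by
\[
\nu^{\mathrm{out}}(F):=\int r_\gamma(x)F(\gamma,x)\,\nu(\ud\gamma,\ud x),\qquad
\nu^{\mathrm{in}}(F):=\int K_\gamma[F(\gamma,\cdot)](x)\,\nu(\ud\gamma,\ud x).
\]
They are finite, since $r_\gamma\le CV$ and $\nu(V)\le b/c$. If $g$ is bounded
and continuous, then $L_\gamma g(x)$ is continuous in $(\gamma,x)$ by dominated
convergence, with the bound $\alpha(x,y)\le\pi(y)/\pi(x)$. Moreover,
$|L_\gamma g|\le Cr_\gamma\le CV^{1/2}$ by \eqref{eq:K}, so $L_\gamma g$ is
uniformly integrable under $(\nu_n)$ by \eqref{eq:tight}. We may therefore pass
to the limit in Lemma \ref{lem:average} for the exponential pairs. This shows
that the Fourier transforms of $\nu^{\mathrm{in}}$ and $\nu^{\mathrm{out}}$
agree at rational points, whence $\nu^{\mathrm{in}}=\nu^{\mathrm{out}}$.

Now $\nu^{\mathrm{in}}\le\hat q(0)\,\bar\nu(\ud\gamma)\ud x$ and $r_\gamma>0$.
Hence $\nu(\ud\gamma,\ud x)=h_\gamma(x)\pi(x)\,\bar\nu(\ud\gamma)\ud x$ for some
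jointly measurable $h\ge0$. Take $F(\gamma,x):=\arctan h_\gamma(x)$. The function
\[
Q_\gamma(x,y):=\pi(x)\alpha(x,y)\psi_\gamma(y-x)
=\min\{\pi(x),\pi(y)\}\psi_\gamma(y-x)
\]
is symmetric and positive on $\X^2$, and so
\begin{align*}
0&=\nu^{\mathrm{out}}(F)-\nu^{\mathrm{in}}(F)
 =\iiint h_\gamma(x)[F(\gamma,x)-F(\gamma,y)]\,Q_\gamma(x,y)
   \,\ud x\,\ud y\,\bar\nu(\ud\gamma)\\
&=\frac12\iiint[h_\gamma(x)-h_\gamma(y)][F(\gamma,x)-F(\gamma,y)]
   \,Q_\gamma(x,y)\,\ud x\,\ud y\,\bar\nu(\ud\gamma).
\end{align*}
The integrals converge absolutely, as $F$ is bounded and $\nu^{\mathrm{out}}$ is
finite. The last integrand is positive unless $h_\gamma(x)=h_\gamma(y)$. Thus
$h_\gamma$ is constant almost everywhere for $\bar\nu$-almost every $\gamma$,
and the marginal of $\nu$ on $\X$ is $\pi$. This holds for every limit point, so
$\nu_n(f_j)\to\pi(f_j)$ for each $j$.

\emph{Measurable functions.} Since $\psi_\gamma$ is non-increasing in $\lambda$,
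Lemma \ref{lem:small} gives
\[
r_{(\lambda,\Sigma)}(x)\ge r_{(a,\Sigma)}(x)\ge\alpha^*a^{-d}\bar\zeta^{-d/2}=:r_*
\qquad\text{on }\G_a\times\X .
\]
Together with \eqref{eq:K}, this yields
\[
r_*u_j\le K_\gamma u_j-L_\gamma u_j
\le\hat q(0)\,V\int u_j\pi^s\,\ud x-L_\gamma u_j .
\]
Averaging, and using the pair $(1,u_j)$ and \eqref{eq:tight}, we obtain
$\limsup_n\nu_n(u_j)\le C\int u_j\pi^s\,\ud x$ with $C$ independent of $j$. A
bound of the same form holds for $\pi(u_j)$, because $\pi$ is bounded.
Consequently,
\[
\limsup_{n\to\infty}|\nu_n(f)-\pi(f)|
\le\limsup_{n\to\infty}\nu_n(u_j)+\pi(u_j)\le C\int u_j\pi^s\,\ud x,
\]
and letting $j\to\infty$ proves \eqref{eq:slln}.
\end{proof}

\appendix

\section{Proof of the geometric lemma}
\label{app:small}

\begin{proof}[\textbf{Proof of Lemma \ref{lem:small}}]
Given $x\in\X$, let $A:=\X$ in the setting of Theorem \ref{thm:compact}, and
$A:=\{\pi\ge\min\{\pi(x),t_0\}\}$ in that of Theorem \ref{thm:tails}. For each
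$\epsilon\in(0,1)$ there is a $\delta>0$, independent of $x$, such that
\begin{enumerate}[(a)]
\item $\alpha(x,y)\ge1-\epsilon$ for all $y\in A\cap\ball(x,\delta)$;
\item any two values of $n_A$ on $\partial A\cap\ball(x,\delta)$ are within
  distance $\epsilon$.
\end{enumerate}
Property (b) comes from Definition \ref{def:normals}. Property (a) is trivial if
$A=\{\pi\ge\pi(x)\}$, and otherwise follows from the uniform continuity of
$\log\pi$ on the compact set $\X$ or $\{\pi\ge t_0\}$. Let $e$ be one of the
normals in (b), or any unit vector if there are none.

Suppose that $\|z\|\le\delta$ and that neither $x+z$ nor $x-z$ lies in $A$. The
last points $y_\pm$ of $A$ on the segments from $x$ to $x\pm z$ belong to
$\partial A$, and satisfy $z\cdot n_A(y_+)\ge0\ge z\cdot n_A(y_-)$. By (b), this
forces $|z\cdot e|\le\epsilon\|z\|$.

Apply this to the symmetric random vector $Z:=\lambda^{-1}\Sigma^{1/2}W$, where
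$W\sim q$. By (a),
\begin{align*}
2\acc(x,\gamma)&=\E[\alpha(x,x+Z)+\alpha(x,x-Z)]\\
&\ge(1-\epsilon)\big[1-\P(\|Z\|>\delta)-\P(|Z\cdot e|\le\epsilon\|Z\|)\big]\\
&\ge(1-\epsilon)\big[1-\P(\|W\|>\lambda\delta\bar\zeta^{-1/2})
 -\P(|W\cdot e_1|\le\epsilon\bar\zeta\|W\|)\big],
\end{align*}
where $e_1$ is a fixed unit vector and the last step uses the spherical symmetry
of $q$. The final expression depends on neither $x$ nor $\Sigma$. As
$2\alpha^*<1$, it exceeds $2\alpha^*$ if first $\epsilon$ is taken small and then
$\lambda$ large.
\end{proof}

\section{Simultaneous drift for the rescaled generators}
\label{app:drift}

\begin{proof}[\textbf{Proof of Proposition \ref{prop:drift}}]
By \eqref{eq:K} with $s=1$, we have $L_\gamma V\le K_\gamma V\le C/\pi$. On
bounded subsets of $\X$, the claim therefore holds for any $c$ once $b$ is large
enough. This settles the compact case. Under Assumption \ref{a:tails}, it
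remains to show that $L_\gamma V(x)\le-cV(x)$ for large $\|x\|$. All constants
and thresholds below are uniform in $\gamma=(\lambda,\Sigma)\in(0,a]\times\C$.

Put $\psi(y):=\psi_\gamma(y-x)$, $\varrho(y):=\pi(y)/\pi(x)$ and
$D:=\{\varrho>2\}$. Then
\[
\frac{L_\gamma V(x)}{V(x)}=\int\min\{1,\varrho\}(\varrho^{-p}-1)\,\psi\,\ud y
\le J-(1-2^{-p})I,
\]
where $I:=\int_D\psi\,\ud y$ and $J:=\int_{D^c}\varrho^{1-p}\psi\,\ud y$. It
suffices to prove that $I\ge c$ and that $J/I\to0$ as $\|x\|\to\infty$.

\emph{Lower bound for $I$.} By \eqref{eq:tails}, we have
$\|\nabla\log\pi(y)\|\to\infty$ as $\|y\|\to\infty$, and there is a
$\delta\in(0,1/10]$ such that
\[
-\frac{y}{\|y\|}\cdot\nabla\log\pi(y)\ge10\delta\|\nabla\log\pi(y)\|
\qquad\text{for large $\|y\|$.}
\]
Let $e:=x/\|x\|$ and $\sigma:=\delta\min\{\|x\|,1/\lambda\}$, and take any $v$
with $\|v+e\|\le\delta$. A point $y$ on the segment from $x$ to $x+\sigma v$
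satisfies $\|y-x\|\le2\delta\|x\|$, so $y/\|y\|$ is within $4\delta$ of $e$ and
within $5\delta$ of $-v$. Hence
$v\cdot\nabla\log\pi(y)\ge5\delta\|\nabla\log\pi(y)\|$ on the segment. As
$\sigma\ge\delta\min\{\|x\|,1/a\}$, the mean value theorem gives
$x+\sigma v\in D$ for large $\|x\|$. In other words,
$\ball(x-\sigma e,\delta\sigma)\subset D$. On this ball $\lambda\|y-x\|\le1$,
so $\psi\ge\hat q(\bar\zeta^{1/2})$ there. Thus
\begin{equation}
\label{eq:I}
I\ge c\min\{\|x\|,1/\lambda\}^d ,
\end{equation}
which is bounded away from zero for large $\|x\|$.

\emph{Upper bound for $J$.} Outside a fixed ball, $\pi$ decreases strictly to
zero along every ray from the origin. For large $\|x\|$ we can therefore write
$D=\{tu:\|u\|=1,\ 0\le t<T(u)\}$, where $\inf_uT(u)\to\infty$ as
$\|x\|\to\infty$. By \eqref{eq:tails}, the logarithmic derivative of
$t\mapsto t^{d-1}\varrho(tu)^{1-p}$ is at most $-N$ for $t\ge T(u)$, where
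$N=N(x)\to\infty$. On this range the function is thus at most
$2T(u)^{d-1}e^{-N(t-T(u))}$. In polar coordinates,
\[
J\le\frac{2H}{N},\qquad\text{where}\quad
H:=\int_{\|u\|=1}T(u)^{d-1}\psi^*(u)\,\ud u,\quad
\psi^*(u):=\sup_{t\ge T(u)}\psi(tu).
\]
The proof is complete once we show that $H\le CI$.

Suppose first that $\lambda\|x\|\ge1$. Since $\psi$ vanishes at infinity,
$\psi^*(u)\le\int_{T(u)}^\infty\|\nabla\psi(tu)\|\,\ud t$. Therefore
\[
H\le\int_{\R^d}\|\nabla\psi\|\,\ud y
\le C\lambda^{1-d}\int_0^\infty t^{d-1}|\hat q'(t)|\,\ud t
\le Ca\lambda^{-d}\le CI
\]
by \eqref{eq:I}. The integral in $t$ is finite by integration by parts, because
$\hat q$ is bounded and monotone and $q$ is integrable.

Suppose instead that $\lambda\|x\|<1$. Then
$\psi(0)\ge\hat q(\bar\zeta^{1/2})\ge c\sup\psi$. The superlevel sets of $\psi$
are convex, so for $0\le t'\le t$
\[
\psi(t'u)\ge\min\{\psi(0),\psi(tu)\}\ge c\,\psi(tu).
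\]
Hence $\psi(t'u)\ge c\,\psi^*(u)$ for all $t'<T(u)$. As $T(u)\ge1$ for large
$\|x\|$, polar integration gives
$I\ge c\int_{\|u\|=1}T(u)^d\psi^*(u)\,\ud u\ge cH$.
\end{proof}

\end{document}
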